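# The vertically 6-connected even-cycle matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a structure hypothesis, Grace and van Zwam characterized the sufficiently highly connected even-cycle matroids by three excluded minors. We remove the hypothesis and determine the vertical connectivity required. A vertically 6-connected binary matroid with a large complete-graph minor is even-cycle if and only if it has neither PG(3,2)\e nor $L_{11}$ as a minor. Six cannot be replaced by five.

## 1. Introduction

The excluded minors for the class of even-cycle matroids are not known, and there are hundreds of them. Grace and van Zwam [5] showed that three suffice for highly connected matroids, assuming structure hypotheses that originate with Geelen, Gerards, and Whittle [2]. Their method gives no bound on the connectivity. We give an unconditional proof with the best possible vertical connectivity.

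Terminology follows Oxley [6]. All matroids are binary and are given as families of vectors. A matroid $M$ is *even-cycle* if $M/p$ is graphic for some vector $p$, not necessarily an element. It is *vertically $k$-connected* if every partition $(X,Y)$ with $\lambda(X)<k-1$ has a spanning side. The matroid $L_{19}$ is the bond matroid of $K_7$ with two adjacent edges deleted. The matroid $L_{11}$ is represented by $[I_6\,|\,D]$, where $D$ has rows $10101$, $10011$, $01110$, $01101$, $01011$, $00111$. None of PG(3,2)\e, $L_{11}$, $L_{19}$ is even-cycle [5, Theorem 4.1].

**Theorem 1.1.** *There is an integer $n$ such that a vertically 6-connected binary matroid with an $M(K_n)$-minor is even-cycle if and only if it has no minor isomorphic to PG(3,2)\e or $L_{11}$.*

**Theorem 1.2.** *For every $n$ there is a vertically 5-connected binary matroid with an $M(K_n)$-restriction that is not even-cycle and has no minor isomorphic to PG(3,2)\e, $L_{11}$, or $L_{19}$.*

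Thus [5, Theorem 9.2] holds without its hypothesis, and the least constant in it is six. We also obtain a stronger, unconditional form of [5, Theorem 1.1].

**Corollary 1.3.** *There is an integer $g$ such that a vertically 6-connected binary matroid of girth at least $g$ is even-cycle if and only if it has no minor isomorphic to PG(3,2)\e, $L_{11}$, or $L_{19}$. In particular, this equivalence holds for $k$-connected binary matroids with at least $2k$ elements, where $k=\max(g,6)$.*

We do not optimize $n$ or $g$, and we do not treat the results of [5] on even-cut matroids and blocking pairs.

We use no templates. The external inputs are Seymour's theorem on triples in circuits [8] and, for the corollary, a theorem of Davies, Hatzel, Knauer, McCarty, and Ueckerdt [1]. Studying a matroid through the vectors it can place in the span of a fixed clique follows Geelen and Nelson [4] and Geelen, Gerards, and Whittle [3]. Lemma 2.7 adapts the augmenting argument for Tutte's linking theorem. Section 6 is modelled on the rerouting of paths through clique minors by Robertson and Seymour [7].

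Sections 2–5 concern matroids with a clique restriction, and show that the obstructions to being even-cycle attach at only five vertices of the clique. Section 6 passes to clique minors. Theorem 1.1 and Corollary 1.3 are proved in Section 7, and Theorem 1.2 in Section 8.

For a set $S$ of vectors, $\Sigma S$ is its sum and $\langle S\rangle$ its span. Sums of sets are symmetric differences. A *cycle* is a disjoint union of circuits.

## 2. Rooted Matroids

A *rooted matroid* is a matroid $M$ with a distinguished restriction $M(K_V)$. The members of $V$ are the *roots*. We identify the span $W$ of this restriction with the space of even subsets of $V$, writing $12$ for an edge and $1234$ for a four-element set. For $X\subseteq V$, let $W_X$ be the space of even subsets of $X$. We add one dimension to the ambient space so that the roots are vectors. The new vectors are *points*.

Let $N$ be the matroid $M/W$ on the elements outside $K_V$. We use either letter for the rooted matroid. **Circuits, cycles, loops, bases, and skewness refer to $N$, while spans $\langle\cdot\rangle$ are taken in $M$.**

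The *label* of a cycle $C$ is $\ell(C)=\Sigma C\in W$, and its *weight* is $|\ell(C)|$. A circuit is *heavy* if its weight is at least four. A *4-circuit* has weight four, its label is a *4-label*, and the roots outside that label are *outer*. The *support* is the union of all labels.

For a basis $B$ and $g\notin B$, let $C_B(g)$ be the fundamental circuit and $\ell_B(g)$ its label. Circuits are *simultaneous* if they are fundamental for one basis. Their labels then appear together as elements of $M/B$. Two simultaneous circuits are either skew or form a *theta*, whose third circuit is their sum. A *chord* of a circuit $C$ is a non-loop $b\notin C$ spanned by $C$ in $N$. Its *halves* are the two circuits of $C\cup b$ that contain $b$.

A *minor* is obtained by deleting elements of $N$, contracting an independent set of $N$, and identifying roots. Restrictions keep $K_V$. To *unroot* $u$ is to replace $V$ by $V-u$. To *promote* a point $x\notin\langle V\rangle$ is to make it a root by adding all edges $xv$. We denote the result by $N^x$.

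**Definition 2.1.** A rooted matroid is *light* if it has no heavy circuit. It is *narrow* if all its circuits have weight at most four and any two simultaneous 4-labels share at least three roots. A vector $p$ is *valid* if it is zero, an edge, or outside $W$, and $M/p$ is light. (If $p$ is an edge, its ends are identified.) The rooted matroid is *liftable* if it has a valid vector.

If no circuit has weight above four, then an edge contained in all 4-labels is valid. Light components of $N$ do not affect liftability. Suppose $p$ is valid for the restriction to a 4-circuit $C$ with label $T$. Then $p\in\langle C\rangle+W_T$. More precisely,

$$p\text{ is an edge in }T,\quad\text{or}\quad p\notin W,\ \ C=Q_1\mathbin{\dot\cup}Q_2,\ \ \Sigma Q_i=p+\pi_i, \tag{2.1}$$

where $\pi_1,\pi_2$ are complementary edges in $T$.

**Lemma 2.2.** *Lightness, narrowness, and validity of a vector are preserved by taking minors and by unrooting.*

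*Proof.* Circuits of a minor extend to circuits of the original. If contraction takes a valid $p\notin W$ into $W$, its image is a label of $M/p$, so it is zero or an edge.

After unrooting $u$, a basis has the form $B\cup g$ with $B$ an old basis, and its labels arise by contracting $\ell_B(g)$. If that is an edge, this identifies two roots. If it is a 4-label $T$ of a narrow matroid, every label for $B$ is zero or an edge modulo $T$. So all new heavy labels are 4-labels containing $T-u$. ∎

**Lemma 2.3.** *A light, vertically 4-connected rooted matroid with at least four roots is graphic.*

*Proof.* Seymour [8] proved that three elements of a 3-connected, internally 4-connected binary matroid lie in a circuit, unless they form a cocircuit or the matroid is graphic and they share a vertex. Apply this to the edges $12,13,14$ in the simplification of $M$. They are not a cocircuit.

Suppose a circuit of $M$ contains all three. Choose a basis $B$ of $N$ extending a basis of the part of that circuit in $N$. Then $M/B$ has a circuit containing all three edges. But $M/B$ is a clique with loops and parallel edges, a contradiction. ∎

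**Lemma 2.4.** *Let the restriction to $Z$ have support $X$, and let $g\notin\langle Z\rangle+W_X$ be a non-loop. Either contracting $g$ leaves this restriction unchanged, or there is $u\notin X$ such that it is unchanged once $u$ is unrooted and its edges are deleted.*

*Proof.* If $g\notin\langle Z\rangle+W$, the first outcome holds. Otherwise $g\in\langle Z\rangle+w$ with $w\not\subseteq X$. For $u\in w-X$ we have $g\notin\langle Z\rangle+W_{V-u}$. ∎

**Lemma 2.5.** *Let $Q_1,\dots,Q_t$ be mutually skew circuits of a rooted matroid that is not light. Contract elements of the $Q_i$, keeping each nonempty, for as long as a heavy circuit remains. Let $C$ be a heavy circuit of the result. If $Q_i$ is not a loop, then:*

- *$C$ has weight four;*
- *each element of $Q_i$ is a chord of $C$ whose halves are labelled by edges in $\ell(C)$;*
- *$\ell(Q_i)\subseteq\ell(C)$.*

*If some $f\in Q_i$ lies in every heavy circuit and we decline to contract it, the same holds except that $f\in C$.*

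*Proof.* An element could be contracted if it lay in $C$, were not spanned by $C$, or had a heavy half. Two labels of weight at most two with a heavy sum are disjoint edges. Adding to $Q_i$ one half of each of its chords gives $\emptyset$ or $C$. ∎

**Lemma 2.6.** *If $\alpha,\beta$ are nonzero linear functionals on the cycle space of a connected binary matroid, then some circuit has $\alpha=\beta=1$.*

*Proof.* Choose a basis $B$ and elements $g,h\notin B$ with $\alpha(C_B(g))=\beta(C_B(h))=1$, at minimum distance in the fundamental graph. If $g\ne h$, pivoting on the first edge of a shortest path from $g$ to $h$ reduces the distance. ∎

A *state* is a pair $(B,X)$, where $B$ is a basis and $X\subseteq V$. An element $g\notin B$ is *free* if $\ell_B(g)\not\subseteq X$. A *move* replaces $B$ by $B-b+g$, where $g$ is free and $b\in C_B(g)-g$, and replaces $X$ by a set not containing $\ell_B(g)$.

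**Lemma 2.7.** *Consider a family of states, any two joined by moves within the family, in which every such pair $g,b$ gives a move within the family. Let $O$ be the set of elements that are free in some state, and let $I=E(N)-O$. For each state $(B,X)$:*

1. *$B\cap O$ is a basis of $N|O$, and $B\cap I$ does not depend on the state.*
2. *Every cycle $K\subseteq I\cup B$ has $\ell(K)\subseteq X$. If $\ell(K)\subseteq X'$ for all states $(B',X')$, then $K\subseteq I$.*
3. *$\lambda_M(I)\le|X|-1$.*

*Proof.* After a move, $b$ is free. So the fundamental circuit of a free element lies in $O$, and (1) follows.

Elements of $I$ are never free, which gives the first part of (2). If $K$ meets $O$, some sequence of moves removes an element of $K$ from the basis. At the first such move, $K+C_B(g)$ lies in $I\cup B'$ and has label $\ell(K)+\ell_B(g)$. As this lies in $X'$ and $\ell_B(g)$ does not, $\ell(K)\not\subseteq X'$.

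For (3), every vector of $\langle I\rangle\cap(\langle O\rangle+W)$ is $\Sigma(K\cap I)$ for some cycle $K\subseteq I\cup B$. By (2), this vector is a linear function of $\ell(K)\in W_X$. ∎

## 3. Excluded Minors

A 4-element circuit of a matroid has three *diagonals*, the sums of two of its elements. In the given matrix for $L_{11}$, columns $\{3,4,5,8\}$ and $\{6,9,10,11\}$ are skew circuits. The other three columns are the sums of their diagonals, matched bijectively. Every such configuration is isomorphic to $L_{11}$.

A rooted matroid is *clean* if it has at least seven roots and no minor isomorphic to PG(3,2)\e or $L_{11}$.

**Lemma 3.1.** *In a clean rooted matroid:*

1. *every circuit has weight at most four;*
2. *simultaneous 4-labels share at least two roots;*
3. *if $T,T',T''$ are simultaneous 4-labels and $|T\cap T'|=2$, then $T\cap T'\subseteq T''$;*
4. *no four distinct simultaneous 4-labels lie in a set of five roots.*

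*Proof.* For (1) and (2), identify roots and note that $M(K_6)/123456$ and $M(K_7)/\langle1234,1567\rangle$ each have 15 distinct points in rank four. In (4) we would have 14 points in rank four.

For (3), let $T=1234$ and $T'=1256$. By (2), symmetry, and identification of roots, a counterexample has $T''=1345$ or $T''=3456$. In the first case, $M(K_6)/T'$ has 12 points, and $T,T''$ supply two more. In the second, $T,T',T''$ and the 4-cycles $\{73,31,14,47\}$ and $\{75,52,26,67\}$ form $L_{11}$. ∎

**Lemma 3.2.** *Suppose a clean rooted matroid has support $123456$ and a loop labelled $T=1234$. Then it has no circuits labelled $56+\pi$ and $56+\pi'$, where $\pi,\pi'$ are edges in $T$ with exactly one common end.*

*Proof.* Contract the loop and read labels modulo $T$. Each has the form $\pi$, $5+o$, $6+o$, or $56+\pi$, with $\pi\in W_T$ and $o\in T$. Call a circuit *special* if its label is $56+\pi$ with $\pi\not\equiv0$.

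Take a minor, minimal under deletion and contraction, with special circuits $C,Q$ of different labels. Say $\ell(C)=56+13$. If both were loops, they and $M(K_6)/T$ would give PG(3,2)\e. By minimality, $C$ and $Q$ are therefore disjoint, each spans the other, and no other circuit is special.

So each $b\in Q$ is a chord of $C$, with halves labelled either $5+o$ and $6+o'$, or $13$ and $56$. For chords of the second kind, the parts of $C$ in the halves labelled $13$ are nested, since two incomparable parts would give another special circuit. Let $F$ be the largest such part, or $\emptyset$ if there is none. Fix $e\in C-F$.

For $b\in Q$, let $F_b\cup b$ be the half avoiding $e$. If its label is $5+o$ or $6+o$, call $b$ a *5-chord* or a *6-chord*, and put $o(b)=o$. Two such chords are *alike* if the sum of their values of $o$ is $0$ or $13$. The sets $F_b$ sum to $\emptyset$, and no nonempty proper subfamily does. The label of $Q$ shows that there are an odd number of 5-chords and an odd number of 6-chords, and that $\sum o(b)\notin\{0,13\}$.

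We claim that $Q$ consists of one 5-chord, one 6-chord, and at most one other element. Suppose not. For any 5-chord $b$ and 6-chord $b'$, the following then hold. Otherwise a sum of two or three halves, together with $C$ in (b), would be another special circuit.

- (a) If $F_b$ meets $F_{b'}$, then $o(b)=o(b')$.
- (b) Unlike 5-chords have nested sets, as do unlike 6-chords.
- (c) If two of $(F_b\cap F_{b'})-F$, $(F_b\cap F)-F_{b'}$, $(F_{b'}\cap F)-F_b$ are nonempty, then $o(b)+o(b')\equiv13$.

Call a 5-chord *active* if its set meets $F$ or the set of a 6-chord, and symmetrically for 6-chords. Both kinds have active members, since neither subfamily sums to $\emptyset$.

*Active 5-chords are alike.* Suppose $b_1,b_2$ are active and unlike, with $F_{b_1}\subseteq F_{b_2}$. By (a), $F_{b_1}$ meets no set of a 6-chord, so it meets $F$. By (a) and (c), no set of a 6-chord meets $F$. Hence the set of some 6-chord $b'$ meets that of a 5-chord $b$, and $o(b)=o(b')$. Now $b$ is unlike some $b_i$, and (a) and (b) give $F_b\supseteq F_{b_i}$. Thus $F_b$ meets $F$, contradicting (c).

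*An even number of 5-chords are unlike the active ones.* Suppose there are some, and let $F^*$ be the union of their sets. It avoids $F$ and all sets of 6-chords. Let $P$ consist of the 5-chords with sets inside $F^*$. By (b), the sets of all other 5-chords contain $F^*$. As the sets from $P$ do not sum to $\emptyset$, they sum to $F^*$, and $|P|$ is even. Then $P\cup(C-F^*)$ is a circuit labelled $56+13+\sum_Po(b)$. It is not special, so $\sum_Po(b)\equiv13$. This gives the assertion.

The same statements hold for 6-chords. Since $\sum o(b)\notin\{0,13\}$, active 5-chords are unlike active 6-chords. By (a) their sets are disjoint, so both meet $F$, contradicting (c). This proves the claim.

By symmetry the 5-chord $b$ and the 6-chord $b'$ have $o(b)=1$ and $o(b')=2$. Let $7$ be another root.

Suppose $Q=\{b,b'\}$. Then $C=\{e,c\}$, with $c+b=15$ and $c+b'=26$. The circuits $\{b',e,56,46\}$ and $\{17,27,37,47\}$ of $M/T$ form $L_{11}$ with
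$$c=(b'+46)+24,\qquad b=(b'+56)+12,\qquad 15=(b'+e)+14.$$

Suppose $Q=\{b,b',d\}$. The sets $F_b,F_{b'}$ are disjoint, as otherwise two halves would sum to another special circuit. So $C=\{e,c,c'\}$, with $c+b=15$, $c'+b'=26$, $c+c'+d=13$, and $e+d=56$. Identify $5$ with $2$. The circuits $\{c',b',e,d\}$ and $\{c,b,37,47\}$ form $L_{11}$ with
$$16=(c'+b')+(c+b),\quad 17=(c'+d)+(c+37),\quad 67=(c'+e)+(b+37).\qquad∎$$

## 4. Some Technical Lemmas: Valid Vectors

**Lemma 4.1.** *Let $M$ be narrow. Let $C_0$ be a 4-circuit, let $C_1$ be a circuit skew to it and labelled by an outer edge $uv$, and let $f\in C_1$. If $p$ is valid for the restriction to $C_0$ and for one of $M\backslash f$ and $M/f$, then $p$ is valid for $M$.*

*Proof.* Let $\ell(C_0)=1234$. Take $Q_1,Q_2$ as in (2.1), with $\pi_1=12$. If $p\in W$, take $p=12$, $Q_1=\emptyset$, and $Q_2=C_0$.

Suppose $M/p$ is not light. Apply Lemma 2.5 in $M/p$ to $Q_1,Q_2,C_1$, without contracting $f$. The resulting heavy circuit $C$ has weight four and contains $u,v$ in its label. This follows from that lemma unless $C_1=\{f\}$. In that case $p$ is valid for $M/f$, so identifying $u$ and $v$ must reduce the weight of $C$ below four.

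If $p\notin W$, we may thus assume $12\not\subseteq\ell(C)$, so $Q_1$ is a single element. Contract it. In all cases we now have $p=12$, and $C$ has a 4-label $L\supseteq uv$ in a minor of $M$.

If $Q_2$ is a loop, then $L$ and $1234$ are simultaneous. Otherwise $L=34uv$. Since $\ell(Q_2)=1234$, some chord in $Q_2$ then has a half labelled $12+\pi$, with $\pi$ an edge in $L$. Either outcome contradicts narrowness. ∎

A *wide pair* consists of two simultaneous 4-circuits whose labels share exactly two roots.

**Lemma 4.2.** *A clean rooted matroid with a wide pair has exactly one valid vector.*

*Proof.* Let the labels be $1234$ and $1256$. If the circuits are skew, put $p=12$. Otherwise their theta has series classes $P_1,P_2,P_3$ with sums $p+12$, $p+34$, $p+56$, for some $p\notin W$. By (2.1), no other vector is valid. Suppose $M/p$ is not light.

In the theta case, apply Lemma 2.5 in $M/p$ to $P_1,P_2,P_3$. Some $P_i$ is a single element whose contraction leaves a heavy circuit in $M/p$. This reduces us to the skew case.

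So let $Q_2,Q_3$ be skew with labels $1234,1256$, and apply Lemma 2.5 to them in $M/12$. We obtain a circuit $C$ whose label $L$ in $M$ is a 4-label not containing $12$. By Lemma 3.1(3), $Q_2$ and $Q_3$ are not both loops. Say $Q_2$ is not, so that $34\subseteq L$.

If $L\ne3456$, then $Q_3$ is a loop. By Lemma 3.1(2), $L=34+\pi$ for an edge $\pi\subseteq1256$ meeting $12$ once. The restriction to $C\cup Q_2\cup Q_3$ contradicts Lemma 3.2.

Thus $L=3456$. For $i=2,3$, some $b_i\in Q_i$ is a loop, or a chord with both halves labelled $12+\pi$ for edges $\pi\subseteq L$. For every $e\in C$, Lemma 3.1(3) shows that $b_2,b_3$ have the same label with respect to the basis $C-e$. Hence both are chords, and they split $C$ in the same way. They are therefore parallel in $N$, although $Q_2,Q_3$ are skew. ∎

## 5. Minimal Obstructions

**Proposition 5.1.** *A narrow rooted matroid that is not liftable has a non-liftable restriction whose support has at most five roots.*

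*Proof.* Choose a counterexample $N$ of minimum rank, and then of minimum size. Its support has at least six roots. Every proper minor obtained by deletion and contraction is liftable, since contraction does not change the support.

**Claim 5.2.** *A circuit simultaneous with a 4-circuit has at most one outer root.*

By narrowness, a counterexample is labelled by an outer edge. The two circuits are skew, since a theta would have a label of weight six. Now apply Lemma 4.1 to a valid vector of $N\backslash f$, with $f$ in the edge-labelled circuit.

**Claim 5.3.** *There is no restriction of nullity three with series classes $P_0,P_4,P_5,P_6$, any two forming a circuit, whose sums are $x+123$, $x+4$, $x+5$, $x+6$ for a point $x$.*

Suppose there is. The four *legs* $P_i$ are mutually skew circuits of $N^x$, and $N^x$ is not liftable by Lemma 2.2. Contract elements of the legs, keeping each nonempty, for as long as $N^x$ fails to be both narrow and liftable. Call any of the following in the result a *witness*:

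- a circuit of weight at least six;
- two simultaneous 4-circuits sharing at most two roots;
- a non-liftable restriction with support of size at most five.

A witness exists because $N^x$ has smaller rank than $N$.

Let $Z$ be any witness, with support $X$. By Lemmas 2.2 and 2.4, every non-loop leg lies in $\langle Z\rangle+W_X$, so its label lies in $X$. If some $i\in\{4,5,6\}$ were outside $X$, then $P_i$ would be a single element. Contracting it would give a witness in a proper minor of $N$. Hence $456\subseteq X$.

*Suppose $P_0$ is a loop.* Call a circuit *large* if it has weight at least six, or has weight four and at least two roots outside $x123$. Every witness contains a large circuit $C$. This circuit is a witness, either alone or with $P_0$, so its label $L$ contains $456$. If $L=x456$, then $C\cup P_0$ is a circuit of weight six before promotion. So $L\neq x456$.

Each element of a non-loop leg $P_i$ is a chord of $C$ with no large half. Therefore $L$ has at most four roots outside $x123$, and one half is labelled by an edge outside $x123$. Summing over $P_i$, whose label is $xi$, forces $L=x456$. Hence all legs are loops. Contracting $P_4$ now gives a minor of $N$ in which $1234$ is simultaneous with a heavy label containing $56$, a contradiction.

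*Suppose $P_0$ is not a loop.* Every witness has at least seven roots. No circuit has weight eight or more, since contracting an element of $P_0$ would leave a witness. So a witness consists of skew 4-circuits $C_1,C_2$ whose labels $T_1,T_2$ share at most one root.

Let $b$ lie in a non-loop leg. Then $b\notin C_1\cup C_2$, and contracting $b$ gives a narrow matroid. If $b$ were a chord of neither circuit, contracting it would give four circuits labelled $w+\langle T_1,T_2\rangle$, each simultaneous with both $C_1$ and $C_2$. None could be heavy, which is impossible.

So $b$ is a chord of, say, $C_1$. If one half had a 4-label, that label would share three roots with $T_2$. The other half would then be heavy too, and the two halves would violate narrowness. So the halves are labelled by edges in $T_1$.

Consequently the label of each non-loop leg lies in $T_1$ or $T_2$. We may assume $T_1=x123$ and $456\subseteq T_2$. If $T_2=x456$, then $C_1\cup C_2$ has weight six before promotion. Otherwise $P_4$ is a loop, and contracting it violates narrowness. This proves the claim.

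**Claim 5.4.** *Let $\ell_B(g)$ be a 4-label. If $\ell_B(e)=w+r$ and $\ell_B(f)=w+s$ for distinct outer roots $r,s\notin w$, then $C_B(e)\cap C_B(f)=\emptyset$.*

The intersection lies in $C_B(g)$. Otherwise a pivot would make $rs$ simultaneous with $\ell_B(g)$. Suppose it is nonempty. By Claim 5.2, $w\subseteq\ell_B(g)$. If $|w|=1$, pivot $g$ with an element of the intersection, so that we may assume $|w|=3$. The three circuits now play symmetric roles, and each pairwise intersection lies in the third circuit. This contradicts Claim 5.3.

We next observe that, *if $C$ is a 4-circuit and $v$ is an outer root in the support of its component, then $C$ forms a theta with a 4-circuit whose label contains $v$.* Take a component $F$ of $N/C$ whose labels involve $v$. As $F$ is not a separator of $N$, some cycle in $C\cup F$ contains exactly one of some two elements of $C$. Apply Lemma 2.6 in $F$ to this condition and the coordinate $v$.

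**Claim 5.5.** *$N$ is connected.*

By minimality each component has a 4-circuit. Suppose there are at least two components. By Lemma 2.6 and Claim 5.2, each has at most one root outside any 4-label of another. So all 4-labels pairwise share three roots. Hence they contain a common triple or lie in a set of five roots. The first outcome gives a valid edge. By the observation above, the second bounds the support by five.

*Regions.* By the observation, there are a basis $B$ and elements $e,f$ with intersecting fundamental circuits and labels $\tau+r$, $\tau+s$, where $|\tau|=3$. Let $u$ be any further root in the support. Consider states $(B',V-u')$ in which $e,f$ have intersecting circuits and labels $\tau'+r,\tau'+s$, with $\tau'+u'=\tau+u$. Call $u'$ the *hole*.

By Claim 5.2, a free element $g$ has its label in $\tau'+u'$. By Claim 5.4, that label is an edge $au'$. By narrowness, each $b\in C_{B'}(g)-g$ lies in both or neither of the circuits of $e,f$. Pivoting gives another such state, with hole $a$ or $u'$ respectively.

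Apply Lemma 2.7 to the states reachable from $(B,V-u)$, obtaining $O$ and $I$. Let $A$ be the set of holes, and let $R$ be the rest of the support of $O$. Call $(O,A)$ a *region*. Every root of $R$ occurs in a free label, because moves do not alter the coordinate of any other root. So $A\cup R\subseteq\tau+u$.

Put $N_I=N/(B\cap O)\backslash(O-B)$. We identify its cycles with the cycles of $N$ in $I\cup B$.

**Claim 5.6.**

1. *A move affects a cycle of $N_I$ exactly when it changes the hole from $u'$ to a root $a$ of its label. It then replaces $a$ by $u'$. A cycle of $N_I$ whose label avoids $A$ avoids $O$, and a cycle contained in $I$ has a label avoiding $A$.*
2. *$|A|\ge2$.*
3. *Every 4-label of $N_I$ contains $(A-u)\cup R$.*
4. *If a 4-label $T$ of $N_I$ is simultaneous with $iv$ or $T+iv$, where $v\notin T$ and $i\in T$, then $i\notin A$.*

Part (1) holds because these cycles never have the hole in their label, by Lemma 2.7(2). If $|A|=1$, then $O$ is a separator, which proves (2).

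For (3), suppose a 4-label misses $a\in A-u$. Consider the state just before $a$ first becomes the hole. The free label $au'$ is simultaneous with the transformed 4-label and has two outer roots. If the 4-label misses $a\in R$, use a state with a free label $au'$ in the same way.

For (4), the label $T+iv$ is covered by (3). For $iv$, suppose $i\in A$ and consider the move at which $i$ first becomes the hole. By (1), the circuits labelled $iv$ and $iu'$ both contain the pivot element. This contradicts Claim 5.4.

*Companions.* Given a region, choose its initial state $B$ so that some free element $g$, labelled $au$, has $b\in C_B(g)\cap C_B(e)$. Put $C=C_B(e)$, $T=\ell(C)$, and $B'=B-b+e$. With respect to $B'$, the elements $b,g$ have intersecting circuits labelled $T$ and $T+au$. With initial hole $s$, they define a *companion* region $(O',A')$. Define $I',R',N_{I'}$ accordingly.

**Claim 5.7.** *$O\cap O'=\emptyset$ and $A'\cap(A\cup R)=\emptyset$.*

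We show inductively that every basis of the companion meets $O$ in $(B\cap O)-b$. For such a basis, the circuit of $b$ is a 4-circuit of $N_I$. By Claim 5.6(3), the hole lies outside $A\cup R$. So no element of $O$ is free. By Claim 5.6(4), the edge labelling a free element avoids $A$. Its circuit therefore avoids $O$, which completes the induction.

Choose a region with $|A|$ minimum, and its companion. Write $T=1234$, $r=1$, $a=4$, $u=5$, and $s=6$. Then $A\cup R\subseteq2345$ and $A'\cup R'\subseteq1236$. So $|A|\le3$.

*Case 1: $|A|=2$.* Thus $A=\{4,5\}$. Put $x=4+\Sigma(C\cap O)$. By Claim 5.6(1), $N^x$ is the direct sum of a part on $I$ and a part on $O$. The first is the liftable minor $N_I$, with $4$ renamed $x$. All its 4-labels contain $x$ and $R$. The second has support within $\{x,4,5\}\cup R$.

Every 4-label of the second part contains $x$. Otherwise $O$ contains a circuit labelled $2345$. Make it fundamental for a basis of $N|O$, and add $B\cap I$. The circuits of $e$ and $f$ still meet in $O$, contradicting Claim 5.4.

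If the second part is light, then $N^x$ is liftable. If some $v\in R$ lies in all its 4-labels, then $xv$ is valid for $N^x$. Either outcome makes $N$ liftable. So $R=\{2,3\}$, and both $x245$ and $x345$ label circuits in $O$.

Joining these circuits to $C\cap I$ gives 4-circuits of $N_{I'}$ labelled $1345$ and $1245$. Claim 5.7 gives $A'=\{1,6\}$, and Claim 5.6(3) gives $R'=\emptyset$. But we have just shown that a region with two holes has $|R|=2$. This is a contradiction.

*Case 2: $|A|=3$.* We may assume $A=\{3,4,5\}$ and $A'=\{1,2,6\}$. Then $R=\emptyset$. The support is $A\cup A'$, since a fundamental circuit involving another root would contradict Claim 5.6(4) for one of the two regions.

We show that $p=34+\Sigma(C\cap O)=12+\Sigma(C\cap I)$ is valid. Cycles of $M/p$ inside $O$ have labels in $A$, and those inside $I$ have labels in $A'$. Call a cycle of $N_I$ *even* if its label contains both or neither of $3,4$. Suppose the $I$-part of a cycle of $N$ is even. By Claim 5.6(1), its $I$-part and its $O$-part are then both cycles of $M/p$.

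Let $K$ be a heavy circuit of $M/p$. It meets both $I$ and $O$, so $K\cap I$ is an odd cycle of $N_I$. It is a circuit of $N_I$, since otherwise it would have a proper even subcycle. By Claim 5.6(3), it is not heavy there. Thus $\ell(K)$ has just one root in $A'$, and so $A\subseteq\ell(K)$.

One of $K$ and $K+(C\cap I)$ is a cycle of $N$. Among the cycles of $N$ with $O$-part $K\cap O$ and $O'$-part inside $B'$, choose $K^*$ minimal outside $O'$. Its label contains $A$.

No nonempty proper subset of $K\cap O$ is the $O$-part of a cycle of $N$. Otherwise that subset, or its complement in $K\cap O$, would be a cycle of $M/p$. Hence $K^*$ is a circuit of $N_{I'}$. Its label consists of $A$ and just one of $1,2$, contradicting Claim 5.6(3) for the companion.

So $p$ is valid, a final contradiction. ∎

## 6. Clique Minors

A *model of order $n$* in $M$ is a graphic restriction $M(G)$, where $G$ consists of disjoint trees $T_1,\dots,T_n$ and one edge $e_{ij}$ between each two trees. For $J\subseteq\{1,\dots,n\}$, let $F_J$ be the set of tree edges lying between two edges $e_{ij},e_{ik}$ with $i,j,k\in J$. Put $G[J]=F_J\cup\{e_{ij}:i,j\in J\}$. Let $M_J$ be $M/F_J$, rooted at $J$.

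**Lemma 6.1.** *A matroid with no PG(3,2)\e or $L_{11}$ minor and a sufficiently large complete-graph minor has a model of order $n$.*

*Proof.* Let $D$ be independent, and let $M/D$ have a restriction $M(H)$, with $H$ a large complete bipartite graph. Each cycle of $H$ sums in $M$ to a sum of elements of $D$. So each $d\in D$ defines a signing of $H$, up to resigning, whose odd cycles are those involving $d$.

Below, we contract all elements of $D$ not mentioned. We obtain roots by contracting a perfect matching in a complete bipartite subgraph on which the remaining signings are trivial.

Suppose every large complete bipartite subgraph has two vertex-disjoint 4-cycles that are odd for the same $d$. Choose such cycles and such a $d$. By Ramsey's theorem, pass to a disjoint subgraph on which $d$ is trivial. There choose another pair, for $d'$. Pass to a further disjoint subgraph on which $d'$ is trivial too, and use it for the roots.

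Joining each of the four cycles to two roots of its own gives paths $Q_1,\dots,Q_4$. Modulo $W$, their sums are $d+\epsilon_1d'$, $d+\epsilon_2d'$, $d'$, $d'$. If $\epsilon_1=\epsilon_2$, then $Q_1\cup Q_2$ and $Q_3\cup Q_4$ are skew with disjoint 4-labels. Otherwise $Q_1\cup Q_2\cup Q_3$ is a circuit of weight six. Both outcomes contradict Lemma 3.1.

We may therefore assume that no signing has two disjoint odd 4-cycles. Given an odd 4-cycle, resign so that all edges outside its vertices are even. Then resign each of its vertices so that at most half of its edges to the outside are odd. Two disjoint odd edges would now extend to disjoint odd 4-cycles. So each signing is a subset of the star of one vertex.

Two subsets of a star *cross* if four of its edges show all four membership patterns. Two crossings on disjoint sets of five vertices would give skew circuits with disjoint 4-labels. So, after deleting at most five vertices, there are no crossings.

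A cross-free family is the family of cuts of a tree. Expanding each vertex into its tree gives a graphic restriction of $M$ with a large complete bipartite minor, and hence a model. ∎

A *claw* is a theta whose series classes have sums $x+1$, $x+2$, $x+3$, for three roots and a point $x$, its *centre*. A light rooted matroid is *defective* if promoting the centre of some claw creates a heavy circuit.

Fix $m\ge20$. We treat two settings together.

- (α) $M$ has no PG(3,2)\e or $L_{11}$ minor, $s=5$, and *bad* means not liftable.
- (β) Every $M_J$ with $|J|\ge m$ is light, $s=3$, and *bad* means defective.

The next two lemmas concern minors of such $M_J$ with at least $m$ roots.

**Lemma 6.2.**

1. *A rooted matroid is bad if it has a bad minor, or if it becomes bad when a root is unrooted and its edges are deleted. Roots outside the support and edge-labelled loops do not affect badness.*
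2. *A minimal bad restriction contains a non-loop, and its labels span $W_X$ for a set $X$ of $s$ roots. Any loop whose label is not contained in $X$ is labelled by an edge.*

*Proof.* In (α), part (1) follows from Lemma 2.2. A minimal bad restriction is narrow by Lemmas 3.1 and 4.2. By Proposition 5.1 its support $X$ has at most five roots. Its 4-labels have no common edge, so $|X|=5$ and there are at least four of them. They span $W_X$, and there is a non-loop by Lemma 3.1(4).

A loop with a 4-label $w\not\subseteq X$ has $|w\cap X|=3$, by Lemma 3.1(2). At least two of our 4-labels contain $X-w$, contradicting Lemma 3.2.

In (β), claws, centres, and heavy circuits lift from minors, since the matroids are light. Suppose unrooting $u$ gives a defective claw $P_1,P_2,P_3$. With $u$ as a root, either it is still a claw or it has four further cycles, labelled by a coset of $W_{123}$ involving $u$. One of those labels is heavy. There are three possibilities.

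- If these cycles split at least two of the $P_i$, all four are circuits, a contradiction.
- If they split none, then $P_1,P_2,P_3$ are circuits. Lightness forces $x=u$, again a contradiction.
- If they split only $P_1=S\cup S'$, with $S$ a cycle, then $S$, $S'\cup P_2$, $S'\cup P_3$ are circuits. Lightness forces $\ell(S)=u1$, so $S',P_2,P_3$ is a claw with centre $x$.

Promoting $x$ still creates a heavy circuit, by Lemma 2.2. This proves (1).

For (2), apply Lemma 2.5 to $P_1,P_2,P_3$ in $N^x$. The heavy circuit must have label $x123$. Otherwise some $P_i$ would be a single element whose contraction gives a heavy circuit in a minor of $N$. Hence the restriction to the claw, the heavy circuit, and nothing else is defective and has its labels in $W_{123}$. ∎

A *linking* for $Z\subseteq E(N)$ is an independent set $L$ of $N$, disjoint from $Z$, with $\langle L\rangle\cap\langle Z\rangle=0$. It is a *bad linking* if the restriction of $M/L$ to $Z$ is bad. We call $Z$ a *source* if it has a bad linking.

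Let $Z$ be a minimal source. Every bad linking extends to a basis $B$ such that $B-Z$ is a bad linking: first add elements outside the span of $Z$, $W$, and the linking, then add elements of $Z$. For such a basis, let $X$ be the support of $Z$ in $M/(B-Z)$. Call $(B,X)$ a *state of $Z$*. By Lemma 6.2, $|X|=s$.

**Lemma 6.3.** *In a state of a minimal source $Z$, every free element is labelled by an edge, and its fundamental circuit avoids $Z$. Every pivot on that circuit is a move to another state of $Z$.*

*Proof.* Put $L=B-Z$. A free element $g$ lies outside $\langle L\cup Z\rangle=\langle B\rangle+W_X$.

If $C_B(g)$ meets $Z$, then $L\cup g$ is a linking, and it is bad by Lemmas 2.4 and 6.2(1). The labels of $Z$ then span a space of dimension $s$. By Lemma 6.2(2), $Z$ is not minimal. So $g$ is a loop of $M/L$, and its label is an edge.

For $b\in C_B(g)-g$, apply Lemma 2.4 to $Z\cup b$ in $M/(L-b)$. It shows that $Z\cup b$ is bad in $M/(L-b+g)$, where $b$ is an edge-labelled loop. Thus $L-b+g$ is a bad linking for $Z$. Finally, $b\notin\langle(L-b+g)\cup Z\rangle$, so $b$ is free. ∎

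Call $(Z,J)$ *admissible* if $Z$ is a source of $M_J$ and $\langle Z\rangle\cap\langle F_J\rangle=0$ in $M$.

**Lemma 6.4.** *Let $Z$ be a minimal source of $M_J$, where $|J|\ge m$. Let $J'$ be disjoint from $J$, with $|J'|=|J|$. There is $J^+\subseteq J\cup J'$, missing at most five members of each, such that $(Z\cup F_J,\,J^+\cap J')$ is admissible. If $(Z,J)$ is admissible, then so is $(Z,J^+)$.*

*Proof.* Let $k:J\cup J'\to J$ be the identity on $J$ and a bijection on $J'$. Let $Y$ consist of $F_{J\cup J'}-F_J$ and the *matching edges* $e_{jk(j)}$ for $j\in J'$. This set is independent in the matroid $N$ of $M_J$.

Choose a state $(B,X)$ of $Z$ maximizing $|(B-Z)\cap Y|$. No element of $Y$ is free, since we could pivot it in. Put $J^+=\{i:k(i)\notin X\}$.

Take $i,j\in J^+$, not both in $J$, with $k(i)\ne k(j)$. There is a path $P\subseteq Y$ such that $P\cup e_{ij}$ is a circuit labelled $k(i)k(j)$. The elements of $P-B$ have labels in $X$. So $e_{ij}$ is free, and by Lemma 6.3 its label is $k(i)k(j)$.

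We claim $P\subseteq B-Z$. Otherwise $C_B(e_{ij})$ contains some $b\in B-Y$. This $b$ lies in $C_B(g)$ for some $g\in P-B$.

Pivot $e_{ij}$ with $b$. The new labels of $Z$ lie in $W_X+\langle k(i)k(j)\rangle$ and span a space $W_{X'}$, so $X'=X$. Now $g$ is free with label $\ell_B(g)+k(i)k(j)$, which forces $\ell_B(g)=0$. Pivoting $g$ with $e_{ij}$ gives the state $B-b+g$, contradicting maximality.

So $B-Z$ contains $F_{J^+}-F_J$ and the matching edges within $J^+$. Add to it $s$ clique edges of $M_J$ joining $X$ to distinct roots of $J^+\cap J$, obtaining $L$. This only renames the support of $Z$, and $\langle L\rangle\cap\langle Z\cup F_J\rangle=0$ in $M$.

Now $L-F_{J^+\cap J'}$ is a bad linking for $Z\cup F_J$ in $M_{J^+\cap J'}$. If $(Z,J)$ is admissible, remove $F_{J^+}$ and the matching edges within $J^+$ from $L\cup F_J$. What remains is a linking for $Z$ in $M_{J^+}$. It is bad, since contracting those matching edges merely identifies roots. ∎

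**Proposition 6.5.** *In either setting, suppose that $M$ is vertically $(s+1)$-connected and that the model has order at least $5m$. Then no $M_J$ with $|J|\ge2m+10$ is bad.*

*Proof.* Suppose one is. A minimal bad restriction has $s$ roots in its support, so we may assume $|J|=2m+10$. Lemma 6.4 gives an admissible pair $(Z,J)$ with $|J|\ge2m+5$. Choose such a pair with $|Z|$ minimum.

No proper subset of $Z$ is a source of $M_{J_1}$ for an $m$-element set $J_1\subseteq J$. Otherwise two applications of Lemma 6.4 would give a smaller admissible source with at least $4m-30\ge2m+5$ roots.

Fix a bad linking for $Z$ in $M_J$, with support $X$. Choose disjoint $m$-element sets $J_1,J_2\subseteq J-X$. For $a=1,2$, let $F_a$ be the part of $F_J$ in the trees of $J_a$. Let $M_a=M/F_a$, rooted at $J_a$.

We obtain a bad linking for $Z$ in $M_1$ by adding $F_J-F_1$, together with one edge attaching each $j\in J-J_1$ to a root in $J_1$. Attach $X$ to distinct roots, and attach $J_2$ to roots other than those. The set $Z$ is a minimal source of $M_1$. Lemmas 6.3 and 2.7, starting from this linking, give $I_1\supseteq Z$ with $\lambda_{M_1}(I_1)\le s-1$.

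We claim that $I_1$ avoids $F_2$ and all edges $e_{jk}$ with $j\in J_2$ and $k\in J$. The attaching edge of $j$ lies in the circuit of a free element, so it is outside $I_1$. Every other $e_{jk}$ has that edge in its fundamental circuit, and is either free or labelled zero. By Lemma 2.7(2), $e_{jk}\notin I_1$. Its circuit then avoids $I_1$, and these circuits cover $F_2$.

Define $I_2$ symmetrically. Submodularity gives
$$\lambda_M(I_1\cap I_2)+\lambda_{M/(F_1\cup F_2)}(I_1\cup I_2)\le\lambda_{M_1}(I_1)+\lambda_{M_2}(I_2)\le2(s-1).$$
The set $I_1\cup I_2$ contains $Z$ and avoids the clique on $J_1$. Our linking contains $F_2$ and makes $Z$ meet the span of that clique in dimension $s-1$. So the second term is at least $s-1$, and $\lambda_M(I_1\cap I_2)\le s-1$.

Both $I_1\cap I_2\supseteq Z$ and its complement have rank at least $s$. Neither is therefore spanning, contradicting vertical $(s+1)$-connectivity. ∎

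**Proposition 6.6.** *Let $m\ge20$, and let $M$ be vertically 4-connected with a model of order at least $h(m)=8m+60$. If every $M_J$ with $|J|\ge m$ is light, then $M$ is graphic.*

*Proof.* Choose a set $J_0$ of $2m+15$ indices. Give each $i\in J_0$ three private indices outside $J_0$. Let $x_i$ be the median in $T_i$ of the edges to these three trees.

Regard the vertices of $G$ as points, add all edges $x_ix_j$, and take the $x_i$ as roots. The extension is vertically 4-connected. By Lemma 2.3 we may assume it has a heavy circuit.

Contract edges of the trees indexed by $J_0$ for as long as a heavy circuit remains. Suppose some of these tree edges are left. As in Lemma 2.5, every heavy circuit then has weight four. Each remaining tree edge is a chord of it, with halves labelled inside its label.

Let $C$ be a shortest heavy circuit, and take $x_i,x_j\notin\ell(C)$. Suppose the path from $x_i$ to $x_j$ through $e_{ij}$ has a remaining tree edge. Then $e_{ij}$ is a chord of $C$, with halves labelled $x_ix_j+w$ and $x_ix_j+w+\ell(C)$ for some $w\subseteq\ell(C)$. Neither has weight six, so both are heavy. This forces $|C|=2$, and then only one tree edge remains.

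In all cases, after discarding at most five indices we obtain $J\subseteq J_0$ such that all these paths between members of $J$ have lost their tree edges. Thus some contraction of $M_J$ acquires a heavy circuit when the points $x_i$, $i\in J_0-J$, are promoted.

Each of these points is the centre of a claw, whose legs run through its private trees to three private roots in $J$. After promotion, all the legs are mutually skew circuits. Apply Lemma 2.5 to them.

If some leg is a single element whose contraction leaves a heavy circuit, contract it, discard its claw, and repeat. We cannot discard all claws, since $M_J$ is light. So eventually the labels of all legs lie in one 4-label, and just one claw is left. Hence $M_J$ is defective, contradicting Proposition 6.5. ∎

## 7. Even-Cycle Matroids

*Proof of Theorem 1.1.* Even-cycle matroids have neither excluded minor. Conversely, let $M$ be vertically 6-connected with neither minor. Put $n_1=h(50)+6$ and $n_2=h(n_1)+4$. By Lemma 6.1 we may assume that $M$ has a model of order $h(n_2)$. By Proposition 6.5, every $M_J$ with $|J|\ge50$ is liftable.

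If every $M_J$ with $|J|\ge n_2$ is light, then $M$ is graphic by Proposition 6.6. Otherwise one of the following holds.

- (A) Some $M_{J^*}$ with $|J^*|\ge n_1$ has a wide pair. Let $C_0$ be one of its circuits, let $S$ be the union of its two labels, and put $m=50$.
- (B) Every $M_J$ with $|J|\ge n_1$ is narrow, and some $M_{J^*}$ with $|J^*|\ge n_2$ has a 4-circuit $C_0$. Let $S=\ell(C_0)$, and put $m=n_1$.

Write $\ell(C_0)=T=1234$ and $J^0=J^*-S$, so that $|J^0|\ge h(m)$. Let $U$ be the span in $M$ of
$$C_0\cup(F_{J^*}-F_{J^0})\cup\{e_{ij}:i,j\in S\}.$$

We claim that $U\cap\langle G[J^0]\rangle=0$. Write $\Sigma C_0=e_{12}+e_{34}+\Sigma D$ with $D\subseteq F_{J^*}$. As $C_0$ is a circuit modulo $\langle G[J^*]\rangle$, it suffices to show that $D$ avoids $F_{J^0}$.

Suppose $c\in D$ lies in $T_j$ between $e_{jk}$ and $e_{jk'}$, with $j,k,k'\in J^0$. In $M/(F_{J^*}-c)$, rooted at $J^*-j$, the circuits $C_0\cup c$ and $\{c,e_{jk},e_{jk'}\}$ form a theta. Its third label has weight six, contradicting Lemma 3.1. This proves the claim.

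Let $J\subseteq J^0$ with $|J|\ge m$, and let $\rho:T\to J$ be injective. Adding tree edges of $F_{J^*}$ and the four edges $e_{i\rho(i)}$ extends $C_0$ to a circuit $C^\rho$ of $M_J$ labelled $\rho(T)$. By (2.1), a valid vector of $M_J$ lies in $\langle C^\rho\rangle+W_{\rho(T)}$.

Take two injections with disjoint images. Modulo $U$, the two resulting spaces lie in subgraphs that share only the vertex formed from $S$. So every valid vector of $M_J$ is the image of a vector of $U$, which is unique by the claim.

Choose $p\in U$ valid for $M_{J^0}$. By Lemma 2.2, it is valid for $M/F_{J^0}$ rooted at $J$. We show that it is valid for $M_J$.

In case (A), $M/F_{J^0}$ rooted at $J$ has a wide pair. A valid vector $p'\in U$ of $M_J$ is also valid there. By Lemma 4.2, $p'=p$.

In case (B), restore the elements $c\in F_{J^0}-F_J$ one at a time. Each lies on a path $C_1$ of $G[J^0]$ between two distinct roots, with no root in its interior, meeting at most five trees. Choose $\rho$ to avoid those trees. Then $C^\rho$ is skew to $C_1$, and the label of $C_1$ is an outer edge.

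The element $c$ is outside the span of $U$, $C^\rho$, the model on $\rho(T)$, and the elements still contracted. So restoring $c$ does not affect the validity of $p$ for the restriction to $C^\rho$. Lemma 4.1 shows that $p$ remains valid.

The model $G[J^0]$ survives in $M/p$, which is vertically 5-connected. We have shown that $(M/p)_J$ is light for all $J\subseteq J^0$ with $|J|\ge m$. By Proposition 6.6, $M/p$ is graphic. Hence $M$ is even-cycle. ∎

*Proof of Corollary 1.3.* By [1, Theorem 1], for each $t$, every cosimple binary matroid of sufficiently large girth has an $M(K_t)$- or $M^*(K_t)$-minor. Take $t\ge\max(n,7)$.

A matroid with no circuit is graphic. A vertically 6-connected matroid with a long circuit is cosimple. If it has no $L_{19}$-minor, it has no $M^*(K_t)$-minor, so Theorem 1.1 applies.

Finally, a $k$-connected matroid with at least $2k$ elements is vertically $k$-connected and has girth at least $k$. ∎

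## 8. Vertical Connectivity Five

*Proof of Theorem 1.2.* Take $|V|\ge\max(n,7)$, and points $a,b,c$ whose only relation with the roots is $a+b+c=1$. Write $a1$ for $a+1$, and so on. Let $M$ consist of $K_V$, the element $t=1245$, and the three classes
$$\{a1,a2,a4\},\qquad\{b3,b4\},\qquad\{c1,c3,c5\}.$$
Then $N$ has rank two, with these parallel classes and the loop $t$.

*Connectivity.* In any partition, one side spans $W$. If that side is not spanning, its closure is $W$, or $W$ together with one class. The labels span $W_{12345}$, and any two classes have rank at least five in $M$. So $\lambda\ge4$ in both cases, and $M$ is vertically 5-connected.

*$M$ is not even-cycle.* Suppose $M/p$ is graphic. Since $K_V\cup t$ is not graphic, $p\in W$. A vector of $W$ of weight at least four would create an $F_7$-minor, so $p$ is an edge. It lies in every 4-label. But $1245$, $1234$, $1235$, and $1345$ are labels, and they have no common edge.

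*Minors.* Put $M^\circ=M\backslash\{a1,c1\}$. Each matroid in the table becomes graphic when $p$ is contracted. This is checked directly, in some cases after shifting $b$ or $c$ by an edge.

| Matroid | $p$ |
|---|---|
| $M\backslash a2$, $M\backslash b3$, $M\backslash\{c1,c5\}$ | $14$ |
| $M\backslash a4$ | $12$ |
| $M\backslash b4$, $M\backslash c3$ | $15$ |
| $M\backslash\{a1,c5\}$, $M^\circ/t$ | $24$ |
| $M\backslash t$ | $a1$ |
| $M^\circ/13$, $M^\circ/34$ | $14$ |
| $M^\circ/23$ | $24$ |
| $M^\circ/35$ | $15$ |

Contracting an element of a class makes its other members parallel to clique edges. So the table shows that every such contraction is even-cycle. Identifying two of the roots $1,2,4,5$ makes $t$ an edge, and also gives an even-cycle matroid.

Suppose $M$ has a minor $M'$ isomorphic to one of the three matroids. Let $\Theta$ be the set of elements of the classes that $M'$ retains; the others are deleted. Then $\Theta$ contains $a2,a4,b3,b4,c3$, and either $c5$ or both $a1$ and $c1$.

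The retained elements of any two classes form a cocycle of $M'$. This excludes PG(3,2)\e, whose cocircuits have at least seven elements.

We claim that $|\Theta|=6$. For $L_{11}$ this holds because all its cocycles are even. For $L_{19}$, the set $\Theta$ is the union of two cycles of length at most five, sharing two edges, in the defining graph. Its degrees are at most three unless $|\Theta|=8$, in which case they are at most four and $\Theta$ contains an odd cycle.

Every bond of that graph other than a vertex star has at least eight edges, and only one vertex has degree four. So $\Theta$ contains no bond if $|\Theta|\le7$, and at most one if $|\Theta|=8$. Since $r_{M'}(\Theta)\le6$, we get $|\Theta|=6$, and $\Theta$ is independent in $L_{19}$.

Thus $M'$ is a minor of $M^\circ$. By the table, it consists of $\Theta$, the element $t$, and a graph $H$ in which the roots $1,\dots,5$ are distinct vertices. For each set $X$ below, the listed elements together with the edges of $H$ leaving $X$ form a cocycle of $M'$.

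| $X$ | $2$ | $5$ | $3$ | $4$ | $14$ | $24$ | $12$ | $15$ |
|---|---|---|---|---|---|---|---|---|
| Elements | $a2,t$ | $c5,t$ | $b3,c3$ | $a4,b4,t$ | $a2,b4$ | $b3$ | $a4$ | $c3$ |

Suppose $M'\cong L_{19}$. Then $H$ has 12 edges, and $M'/\Theta$ has rank seven. So $H$ has at least seven non-isolated vertices other than $1,\dots,5$. Nonempty cocycles have at least three elements, so each of these vertices has degree at least three. The columns $2,5,3,14$ contribute at least four more to the degree sum. This gives $25\le24$, a contradiction.

Suppose $M'\cong L_{11}$. Then $H$ has four edges, and nonempty cocycles have even size at least four. The first five columns force degree two at $2,3,5$ and degree one at $1,4$, and they exclude the edge $14$. The last three columns exclude $24$, $12$, and $15$. Hence $H=\{13,23,25,45\}$. But then $M'$ has no triangle, whereas $L_{11}$ has one. ∎
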